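# ON THE EQUATIONS OF DIFFERENTIABLE COMPLETE INTERSECTIONS

Claude

*Autonomous unpublished manuscript*

## 1. The results.

In this paper we determine, in every dimension and codimension, how many holomorphic equations can be needed for a complex submanifold of $\mathbf C^n$ which is a complete intersection in the smooth category (theorem 1.1).

Let $Y\subset\mathbf C^n$ be a closed complex submanifold of pure dimension $m$ and codimension $d$, with normal bundle $N_Y$. It is a *differentiable complete intersection* if $Y=f^{-1}(0)$ for a smooth map $f\colon\mathbf C^n\to\mathbf R^{2d}$ which is a submersion along $Y$. The same definition applies in any complex manifold.

Let $\mu(Y)$ be the least number of entire functions generating the ideal sheaf $\mathcal J_Y$ at every point of $\mathbf C^n$. Let $\nu(Y)$ be the least number of holomorphic sections generating $N_Y^*$. Thus $Y$ is a *holomorphic complete intersection* exactly when $\mu(Y)=d$, and $N_Y$ is trivial exactly when $\nu(Y)=d$.

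**1.1 Theorem.** *Let $m,d\ge1$. A differentiable complete intersection $Y\subset\mathbf C^{m+d}$ of dimension $m$ with $\nu(Y)=k$ and $\mu(Y)=l$ exists if and only if $d\le k\le 2d-1$ and either*

(a) *$l=k$ and $m\ge 2(k-d)$, or*

(b) *$l=k+1$, $d\ge3$ and $m\ge 2k-1$.*

*In all these cases $Y$ can be chosen connected and algebraic.*

The following corollaries are read off from the inequalities.

**1.2 Corollary.** *The largest value of $\mu(Y)$ among $m$-dimensional differentiable complete intersections in $\mathbf C^{m+d}$ is*
$$
\begin{cases}2d&\text{if } d\ge3 \text{ and } m\ge4d-3,\\ \min\{d+[m/2],\,2d-1\}&\text{otherwise.}\end{cases}
$$

**1.3 Corollary.** *An $m$-dimensional differentiable complete intersection in $\mathbf C^{m+d}$ which is not a holomorphic complete intersection exists if and only if $m\ge2$ and $d\ge2$. One with trivial complex normal bundle exists if and only if $d\ge3$ and $m\ge2d-1$.*

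The closest earlier result is due to Forstnerič [For1, theorem 1.1], who found a threefold in $\mathbf C^5$ which is a differentiable but not a holomorphic complete intersection. The examples constructed there are detected by the first Chern class and need $d+1$ equations. We know of no earlier example which needs more equations or has trivial complex normal bundle.

That paper leaves open the case of surfaces in $\mathbf C^4$, and its problem 2 asks for an example with trivial normal bundle. Corollary 1.3 settles both questions, the smallest solution of problem 2 being a fivefold in $\mathbf C^8$. A fortiori the answer to problem 1 of [For1] is negative.

The restrictions in theorem 1.1 follow by classical arguments, chiefly those of Forster and Ramspott [FRa] and Serre [Ser]; see [Fo] and [For2, §8.5] for surveys. The main point is that there are no others. Some of the examples are very explicit.

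*Example.* Let $d\ge4$, let $z\in\mathbf C^d$, and let $P$ run over all $d$-tuples of cubic forms on $\mathbf C^d$. The set
$$
\{(z,P)\colon z\ne0,\ (z_1,\ldots,z_{d-1},z_d^2)+P(z)=0\}
$$
is a closed connected submanifold with trivial normal bundle. It is a differentiable, but not a holomorphic, complete intersection. (This is case 1 in section 5 with $k=d$.)

In (b) the obstruction is a linking number. We test it by the methods which Borel and Serre [BS] and Atiyah and Todd [AT] used for Stiefel manifolds. The manifolds carrying it are modelled on the auxiliary variety in [For1, lemma 4.1]. For algebraic examples in which *prescribed* conormal generators fail to lift to generators of the ideal, see [Man].

Section 2 contains the tools, section 3 the obstruction, and section 4 the constructions. Theorem 1.1 is proved in section 5.

## 2. Preliminaries.

Submanifolds are closed and of pure dimension. Cohomology has integer coefficients unless indicated otherwise, and $\iota$ denotes the standard generator of $H^{2k-1}(\mathbf C^k\setminus0)$ for any $k$.

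A Stein manifold of dimension $m$ has the homotopy type of a CW-complex of dimension at most $m$. By the Oka principle ([Gro], [For2]), a holomorphic vector bundle over it embeds holomorphically in the trivial bundle $\mathbf C^k$ if it does so topologically. Hence $\nu(Y)\le k$ if and only if $N_Y$ embeds in $\mathbf C^k$ as a topological complex bundle.

If a holomorphic map $F$ is transverse to $Y$, then $F^{-1}(Y)$ has normal bundle $F^*N_Y$, and it is a differentiable complete intersection whenever $Y$ is. Passing from $Y\subset\mathbf C^n$ to $Y\times\mathbf C\subset\mathbf C^{n+1}$ changes neither $\mu$ nor $\nu$.

We shall use two known theorems. The first goes back to [FRa]; as stated, it is the case $\Sigma=\{0\}$ of [For1, theorem 1.3]. The second is the Lefschetz theorem for generic sections ([HL], [GM, part II, §1.2]).

**2.1 Theorem.** *Let $g\colon\mathbf C^n\to\mathbf C^k$ be holomorphic and let $Y$ be a union of connected components of $g^{-1}(0)$ with $\dim Y\le2k-2$. There is a holomorphic map $\mathbf C^n\to\mathbf C^k$ with zero set $Y$ which agrees with $g$ to any given order along $Y$.*

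**2.2 Theorem.** *Let $Z\subset\mathbf C^n$ be a connected algebraic submanifold of codimension $d$, and let $1\le m\le\dim Z$. A generic affine subspace $\Lambda$ of dimension $m+d$ is transverse to $Z$, and the pair $(Z,Z\cap\Lambda)$ is $m$-connected. In particular $Z\cap\Lambda$ is connected, and every map from an $m$-dimensional complex to $Z$ can be deformed into $Z\cap\Lambda$.*

We can always arrange $m\le\dim Z$ by multiplying with a Euclidean space.

The next two lemmas produce smooth equations.

**2.3 Lemma.** *Let $Y$ be a complex submanifold of codimension $d\ge2$ in a complex manifold $X$, with $H^i(X,Y;G)=0$ for all $i>2d$ and all abelian groups $G$. Let $\tau\colon N_Y\to\mathbf R^{2d}$ be a real trivialization. If the class $\tau^*\iota$ on the boundary of a tubular neighborhood extends to $X\setminus Y$, then $Y$ is a differentiable complete intersection. This condition holds if $H^{2d}(X,Y)=0$.*

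*Proof.* We may take $\tau$ smooth. By excision, the obstructions to extending $\tau$ without zeros outside the tubular neighborhood lie in $H^{i+1}(X,Y;\pi_i(S^{2d-1}))$. Only the primary one, the coboundary of $\tau^*\iota$, can be nonzero, and it vanishes by hypothesis. It remains to smooth the extension. ♠

For a nowhere vanishing map $f$ to $\mathbf R^{2d}$, let $f^\perp$ be the bundle of orthogonal complements. Its isomorphism class depends only on the homotopy class of $f$. The following is a variant of the patching argument of Bochnak and Kucharz ([BK]; see [For1, theorem 2.3]).

**2.4 Lemma.** *Suppose that the zero set of a smooth map $f\colon\mathbf C^n\to\mathbf R^{2d}$ is a disjoint union of closed sets $Y$ and $C$, and that $f$ is a submersion along $Y$. If $f^\perp$ is trivial on $U\setminus C$ for some neighborhood $U$ of $C$ disjoint from $Y$, then $Y$ is a differentiable complete intersection.*

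*Proof.* There is a smooth map $A\colon U\setminus C\to GL(2d,\mathbf R)$ with $Ae_1=f$. Use $A$ to glue the trivial bundles over $U$ and $\mathbf C^n\setminus C$. Then $e_1$ and $f$ define a section which vanishes transversely, and exactly on $Y$. The glued bundle is trivial because $\mathbf C^n$ is contractible. ♠

Since $S^7$ is parallelizable, we recover a case of the theorem of [BK]: for $d=4$, real triviality of $N_Y$ makes $Y$ a differentiable complete intersection.

We construct polynomial maps by composing flows, as in [Gro]. A *flow* means an algebraic action of the group $\mathbf C$.

**2.5 Lemma.** *Let $\sigma^1,\ldots,\sigma^r$ be flows on an algebraic manifold $W$ whose generators span every tangent space, and put $S_s=\sigma^r_{s_r}\circ\cdots\circ\sigma^1_{s_1}$ for $s\in\mathbf C^r$. Every null-homotopic map of a compact space to $W$ lifts continuously through a map of the form*
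$$
F(s^1,\ldots,s^L)=S_{s^L}\circ\cdots\circ S_{s^1}(w_0),\qquad L\ge1 .
$$

*Proof.* The differential of $s\mapsto S_s(w)$ at $s=0$ is onto. Apply the inverse function theorem on the orthogonal complement of its kernel. This gives a continuous function $s(w,w')$ near the diagonal of $W\times W$ with $S_{s(w,w')}(w)=w'$. Now divide the homotopy from the constant map $w_0$ into small steps. ♠

The shears in the next proof are those of Gromov [Gro] and Winkelmann [Win].

**2.6 Lemma.** *Let $W=\mathbf C^n\setminus\Sigma$, where $\Sigma$ is algebraic of codimension at least two, and let $Z$ be a connected algebraic submanifold of $W$. Every null-homotopic map of a compact space to $W$ lifts through a polynomial submersion $F\colon\mathbf C^q\to W$ for which $F^{-1}(Z)$ is connected.*

*Proof.* Let $w\in W$. For generic $v\in\mathbf C^n$, the projection along $v$ is proper on $\Sigma$ and the line $w+\mathbf Cv$ misses $\Sigma$. Hence some polynomial $\phi$, constant in the direction $v$, vanishes on $\Sigma$ but not at $w$. The shear $z\mapsto z+s\phi(z)^2v$ is a flow on $W$.

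By noetherian induction, choose $n$ consecutive finite blocks of shears such that in each block the polynomials $\phi$ have no common zero in $W$. We can require that any $n$ of the directions used be independent. Lemma 2.5 gives a map $F_1\colon\mathbf C^{q_1}\to W$ through which the given map lifts.

At given parameter values, call a step of the composition *active* if $\phi\ne0$ at the point being moved. An active step enlarges the image of the differential by $\mathbf Cv$. An inactive step changes neither this image nor the point, since $\phi^2$ and its differential vanish. Each block therefore contains an active step, so $F_1$ is a submersion.

Fix $z_0\in Z$ and take $n$ further shears, in independent directions $v_1,\ldots,v_n$, with $\phi_a(z_0)\ne0$. Let $\Psi_s$ be their composition and put $F(x,s)=\Psi_s(F_1(x))$. The map
$$
F^{-1}(Z)\to Z\times\mathbf C^n,\qquad (x,s)\mapsto(F(x,s),s),
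$$
is a submersion. The set $\Omega\subset F^{-1}(Z)$ where the last $n$ steps are all active is the preimage of a Zariski open set containing $(z_0,0)$. Hence $\Omega$ is dense.

Expanding $F(x,s)-F_1(x)$ in the basis $v_a$ determines the intermediate points, and on $\Omega$ it determines $s$. So $(x,s)\mapsto(x,F(x,s))$ identifies $\Omega$ with a Zariski open subset of $\mathbf C^{q_1}\times Z$, which is connected. ♠

## 3. A linking obstruction.

Fix $k\ge d$ and put $j=k-d$. For $Y\subset\mathbf C^n$ of codimension $d$, the total Chern class is $c(Y)=c(N_Y)^{-1}$. Let
$$
u_Y\in H^{2k}(\mathbf C^n,\mathbf C^n\setminus Y)
$$
be the image of $c_j(Y)$ under the Thom isomorphism. Let $\omega_Y\in H^{2k-1}(\mathbf C^n\setminus Y)$ be the unique class with coboundary $u_Y$.

Suppose that $M$ is a closed oriented $2j$-manifold and $\beta\colon M\to Y$ is a map with $\beta^*N_Y$ trivial over $\mathbf R$. The normal spheres give a map $\hat\beta\colon M\times S^{2d-1}\to\mathbf C^n\setminus Y$. Evaluating $u_Y$ on the disc bundle, we get
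$$
\langle\hat\beta^*\omega_Y,[M\times S^{2d-1}]\rangle=\pm\langle\beta^*c_j(Y),[M]\rangle. \tag{1}
$$

A *framed map* is a map $\gamma\colon\Gamma\to Y$ from a manifold, together with a complex frame $e_1,\ldots,e_d$ of $\gamma^*N_Y$. Pushing $\gamma$ off $Y$ along $e_1$ gives $\gamma^+\colon\Gamma\to\mathbf C^n\setminus Y$. We set
$$
\lambda(\gamma)=(\gamma^+)^*\omega_Y\in H^{2k-1}(\Gamma).
$$
If $\Gamma$ is closed, connected, oriented and of dimension $2k-1$, we regard $\lambda(\gamma)$ as an integer.

The class $\lambda(\gamma)$ is invariant under homotopies of framed maps. If $F\colon\mathbf C^q\to\mathbf C^n$ is holomorphic and transverse to $Y$, then $\omega_{F^{-1}(Y)}=F^*\omega_Y$. Hence $\lambda(F\circ\gamma)=\lambda(\gamma)$ for framed maps into $F^{-1}(Y)$.

**3.1 Proposition.** *We have $\mu(Y)>k$ if there is a framed map $\gamma\colon\Gamma\to Y$ of one of the following kinds:*

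(i) *$3\le d\le k\le2d-1$, $(d,k)\ne(3,3),(4,6)$, $\Gamma=(S^2)^j\times S^{2d-1}$, and $|\lambda(\gamma)|$ is a power of $2$;*

(ii) *$(d,k)=(4,6)$, $\Gamma=\mathbf{CP}^2\times S^7$, and $\lambda(\gamma)=\pm2$;*

(iii) *$(d,k)=(3,3)$, $\Gamma=\mathbf{RP}^5$, and $\lambda(\gamma)=\pm1$.*

*Proof.* Suppose that $g\colon\mathbf C^n\to\mathbf C^k$ generates $\mathcal J_Y$. In a tubular neighborhood, the maps $g(tv)/t$ join $g$ to the injection $dg\colon N_Y\to\mathbf C^k$ and have no zeros off $Y$. Write $\mathbf C^k=N_Y\oplus Q$. The Thom class of $N_Y\oplus Q$ restricts on $N_Y$ to the Thom class of $N_Y$ times $c_j(Q)=c_j(Y)$. Hence $g^*\iota=\omega_Y$.

Let $V\simeq U(k)/U(k-d)$ be the manifold of $d$-frames in $\mathbf C^k$. Its cohomology is an exterior algebra on the standard classes $x_i\in H^{2i-1}(V)$, $k-d<i\le k$, where $x_k$ is the pull-back of $\iota$ by the first vector. The map $A=(dg(e_1),\ldots,dg(e_d))\colon\Gamma\to V$ satisfies
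$$
A^*x_k=\lambda(\gamma). \tag{2}
$$
We show that this is impossible.

(i) There is an odd prime $p\le d$ which does not divide $k$. For $k=6$ we have $d\ge5$ and take $p=5$. Otherwise it suffices to find an odd number in $[3,d]$ prime to $k$. Put $a=[k/2]$, so that $2\le a\le d-1$. If $k$ is odd, take the odd one of $a,a+1$. If $k$ and $a$ are even, take $a+1$. If $k$ is even and $a\ge5$ is odd, take $a-2$.

By [BS], the first Steenrod power satisfies $\mathcal P^1x_{k-p+1}=\pm(k-p)x_k$ modulo $p$. Since $\mathcal P^1$ vanishes on a product of spheres, (2) shows that $p$ divides $\lambda(\gamma)$, a contradiction.

(ii) The $11$-skeleton of $U(6)/U(2)$ is the suspension of $\mathbf{CP}^5/\mathbf{CP}^1$ [Jam], and we deform $A$ into it. There $x_i$ is, up to sign, the suspension of $x^{i-1}$, where $x$ is the hyperplane class. The suspensions of
$$
(e^x-1)^2=x^2+x^3+\tfrac7{12}x^4+\tfrac14x^5,\qquad (e^x-1)^3=x^3+\tfrac32x^4+\tfrac54x^5
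$$
are Chern characters of classes in $K^1$.

Let $y$ generate $H^2(\mathbf{CP}^2)$. The Chern character of any class in $K^1(\mathbf{CP}^2\times S^7)\cong K^0(\mathbf{CP}^2)$ has the form $(r+ay+by^2)\iota$ with $r,a,b-a/2\in\mathbf Z$. The map $A$ pulls the suspension of $x^4$ back to $cy\iota$ for some integer $c$. By (2), it pulls that of $x^5$ back to $\pm2y^2\iota$. Therefore
$$
7c/12\in\mathbf Z,\qquad \pm5/2-3c/4\in\mathbf Z .
$$
The first condition gives $4\mid c$, which contradicts the second.

(iii) In $U(3)$ we have $Sq^2x_2=x_3$ modulo $2$ [BS]. Since $H^3(\mathbf{RP}^5;\mathbf Z)=0$, we have $A^*x_2=0$. So $\lambda(\gamma)$ is even, a contradiction. ♠

## 4. The constructions.

We first show how to produce nonzero linking numbers. Let $B\subset\mathbf C^r$ and $C\subset\mathbf C^q$ be connected algebraic submanifolds of codimension $d$. Let $F\colon\mathbf C^q\to\mathbf C^r$ be a polynomial map such that $C$ is a connected component of $F^{-1}(B)$. Assume that $F^*u_B=\kappa u_C$ near $C$ for an integer $\kappa$. If $F$ is transverse to $B$ along $C$, this holds with $\kappa=1$.

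By the Nullstellensatz there is an exponent $\rho$ such that, along $C$, the ideal generated by $F^*\mathcal J_B$ contains $\mathcal J_C^\rho$. Choose polynomials $\xi_1,\ldots,\xi_L$ generating $\mathcal J_C^{\rho+1}$. For $z\in\mathbf C^q$ and $v_i\in\mathbf C^r$ put
$$
\Phi(z,v)=F(z)+\sum_{i=1}^L\xi_i(z)v_i,\qquad Z=\{(z,v)\colon z\notin C,\ \Phi(z,v)\in B\}. \tag{3}
$$

**4.1 Proposition.** (a) *$Z$ is a closed connected algebraic submanifold of codimension $d$, with $N_Z=\Phi^*N_B$. The map $(z,\Phi)\colon Z\to(\mathbf C^q\setminus C)\times B$ has a continuous section.*

(b) *For every framed map $\gamma$ into $Z$,*
$$
\lambda(\gamma)=\lambda(\Phi\circ\gamma)-\kappa\,(z\circ\gamma)^*\omega_C .
$$

(c) *If $f$ defines $B$ as a differentiable complete intersection and $(f\circ F)^\perp$ is trivial on a deleted neighborhood of $C$, then $Z$ is a differentiable complete intersection.*

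*Proof.* Put $\widetilde C=C\times\mathbf C^{rL}$ and $\Phi_t(z,v)=\Phi(z,tv)$ for $0\le t\le1$. Let $g$ be a tuple of generators of $\mathcal J_B$. Near any point of $\widetilde C$,
$$
|g(\Phi_t(z,v))-g(F(z))|\le \mathrm{const}\,|\xi(z)|\le\mathrm{const}\cdot\mathrm{dist}(z,C)\,|g(F(z))| .
$$
Hence $\widetilde C$ has a neighborhood $U$ with $\Phi_t^{-1}(B)\cap U=\widetilde C$ for all $t$. So $Z$ is open and closed in the algebraic set $\Phi^{-1}(B)$. For $z\notin C$ the map $\Phi(z,\cdot)$ is an affine surjection. Thus $Z$ is smooth and is a bundle of affine spaces over $(\mathbf C^q\setminus C)\times B$. This proves (a).

The class $\Phi^*u_B$ is the sum of a class supported on $Z$ and one supported on $\widetilde C$. The first is $u_Z$, by transversality. The second is $\kappa z^*u_C$, by the homotopy $\Phi_t$ in $U$. So $\Phi^*\omega_B=\omega_Z+\kappa z^*\omega_C$ off $\Phi^{-1}(B)$. Pulling back by $\gamma^+$ gives (b).

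On $U\setminus\widetilde C$ the maps $f\circ\Phi_t$ have no zeros. Therefore (c) follows from lemma 2.4 applied to $f\circ\Phi$. ♠

Next we construct the manifolds $B$.

**4.2 Proposition.** *Let $d\ge2$ and $0\le j\le d-1$. There are a polynomial $h$ on some $\mathbf C^r$, with $dh\ne0$ on $H=\{h=0\}$, and a connected algebraic submanifold $B\subset H$ of codimension $d$ in $\mathbf C^r$, such that:*

(a) *$B$ is a differentiable complete intersection and $\nu(B)\le d+j$;*

(b) *if $E$ is the normal bundle of $B$ in $H$, then $E\oplus\mathbf R$ is a trivial real bundle;*

(c) *some map $\beta\colon(S^2)^j\to B$ satisfies $\langle\beta^*c_j(B),[(S^2)^j]\rangle=\pm2^j$.*

*Proof.* For $j=0$ take $B=\{0\}\subset\mathbf C^d$ and $h=z_d$. Let $j\ge1$. Using the standard bilinear product on $\mathbf C^3$, put
$$
W=\{(t,p_1,\ldots,p_j)\in\mathbf C\times(\mathbf C^3)^j\colon\ p_a\cdot p_a=t+a,\ 1\le a\le j\}.
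$$
At each point at most one $p_a$ vanishes, so $W$ is an affine manifold of dimension $2j+1$.

*Step 1: Flows on $W$.* Fix an index $b$, a vector $v\in\mathbf C^3$, and isotropic vectors $n_a$ for $a\ne b$. Set
$$
X=\prod_{a\ne b}(n_a\cdot p_a),\qquad \Delta=2sX\,(v\cdot p_b)+s^2X^2\,(v\cdot v).
$$
The following formulas are polynomial, preserve $X$, and define a flow on $W$:
$$
t\mapsto t+\Delta,\qquad p_b\mapsto p_b+sXv,\qquad p_a\mapsto p_a+\frac{\Delta}{2\,n_a\cdot p_a}\,n_a\quad(a\ne b). \tag{4}
$$
At a given point we can choose $b$ and the $n_a$ with $X\ne0$. These flows then move $p_b$ in all directions.

At such a point the kernel of $dp_b$ is $\bigoplus_{a\ne b}p_a^\perp$. It is spanned by generators of unipotent subgroups of $SO(3,\mathbf C)^j$, because $\mathfrak{so}(3,\mathbf C)$ is spanned by nilpotent elements and $\mathfrak{so}(3,\mathbf C)p=p^\perp$ for $p\ne0$. By noetherianity, finitely many flows satisfy the hypothesis of lemma 2.5.

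*Step 2: A hypersurface.* Define $\gamma\colon[0,1]\times(S^2)^j\to W$ by
$$
\gamma(t,u)=(t,\sqrt{t+1}\,u_1,\ldots,\sqrt{t+j}\,u_j).
$$
Extend it to $-j\le t\le1$ by the same formula, except that $p_a=(i\sqrt{-t-a},0,0)$ for $t\le-a$. The extension is constant at $t=-j$, so $\gamma$ is null-homotopic. By lemma 2.5 it lifts through a polynomial map $F_1\colon\mathbf C^q\to W$.

Follow $F_1$ by one more flow (4), with $v$ isotropic and with $X\,(v\cdot p_b)$ not identically zero on the image of $\gamma$. We obtain $F_2\colon\mathbf C^{q+1}\to W$ with
$$
t\circ F_2(x,s)=h_1(x)+sh_2(x),\qquad h_2\not\equiv0 .
$$
For all but finitely many $\epsilon\in[0,1]$, the number $\epsilon$ is a regular value of this polynomial and $h_1-\epsilon$ is prime to $h_2$. Fix such an $\epsilon$ and put $h=t\circ F_2-\epsilon$. The hypersurface $T=\{h=0\}\subset\mathbf C^{q+1}$ is smooth and irreducible.

*Step 3: The manifold $B$.* The fibre $W_\epsilon=\{t=\epsilon\}$ is a product of $j$ affine quadrics, each of which retracts onto its real sphere. On the $a$-th quadric the operator $v\mapsto p_a\times v$ has eigenvalues $0,\pm i\sqrt{\epsilon+a}$. Let $L_a$ be the eigenbundle of $i\sqrt{\epsilon+a}$, and let $K_a$ be the sum of the other two.

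Over the real sphere, taking real parts identifies $L_a$ with $TS^2$ as a real bundle. So $L_a$ has degree $\pm2$, and $L_a\oplus\mathbf R$ is trivial. Like every line bundle on $S^2$, it embeds topologically in $\mathbf C^2$.

Let $B_0\subset W\times\mathbf C^{3j}\times\mathbf C^{d-1-j}$ be the total space of $K_1\oplus\cdots\oplus K_j\oplus0$ over $W_\epsilon$. Its normal bundle is $E_0\oplus\mathbf C$, where
$$
E_0=L_1\oplus\cdots\oplus L_j\oplus\mathbf C^{d-1-j}.
$$
Absorbing the $L_a$ one at a time, we see that $E_0\oplus\mathbf R$ is trivial. Also, $E_0\oplus\mathbf C$ embeds in $\mathbf C^{d+j}$.

The pair formed by the ambient manifold and $B_0$ is homotopy equivalent to $(W,W_\epsilon)$. These are Stein manifolds of dimensions $2j+1$ and $2j$, so the relative cohomology vanishes in degrees $\ge2j+2$ with any coefficients. As $2d\ge2j+2$, lemma 2.3 shows that $B_0$ is a differentiable complete intersection.

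The map $F_2\times\mathrm{id}$ is transverse to $B_0$. The preimage $B$ of $B_0$ is a vector bundle over $T$, hence connected, and it satisfies (a) and (b). The lift of $\gamma(\epsilon,\cdot)$ to $T\subset B$ satisfies (c), since $c_j(B)$ is the pull-back of $(-1)^j\prod_a c_1(L_a)$. ♠

To apply proposition 4.1(c) we need a self-map which doubles $B$.

**4.3 Lemma.** *Let $B\subset\mathbf C^r$ be as in proposition 4.2, with smooth defining map $f$. There is a polynomial map $F\colon\mathbf C^r\to\mathbf C^r$ such that $B$ is a connected component of $F^{-1}(B)$, $F^*u_B=2u_B$ near $B$, and $(f\circ F)^\perp$ is trivial on a deleted neighborhood of $B$.*

*Proof.* Since $dh\ne0$ on $H$, there is a polynomial vector field $\zeta$ with $dh(\zeta)=1+ah$ for a polynomial $a$. Write
$$
h(z+s\zeta(z))=h+s(1+ah)+s^2b+O(s^3),
$$
and put $F(z)=z+\big(-h+(1+a-b)h^2\big)\zeta(z)$. Then $F$ is the identity on $H$ and $h\circ F\equiv h^2$ modulo $h^3$. In particular $F^{-1}(B)$ coincides with $B$ near $H$.

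Choose smooth tubular coordinates $(y,t)\in H\times\mathbf C$ near $H$, with $t=h$. In them
$$
F(y,t)=(\pi(y,t),\,t^2w(y,t)),\qquad \pi(y,0)=y,\quad w(y,0)=1.
$$
Replacing $t$ by $st$ in $\pi$ and $w$, for $0\le s\le1$, deforms $F$ to $(y,t^2)$. Near $H$ this homotopy fixes $H$ and preserves its complement.

Thus, in a tubular neighborhood of $B$ modelled on $E\oplus\mathbf C$, we may replace $F$ by the fibre-preserving map $D(\eta,t)=(\eta,t^2)$. It has degree two on the fibres, so $F^*u_B=2u_B$. We may likewise replace $f$ by the trivialization $df$ of $E\oplus\mathbf C$.

Give $E$ a hermitian metric. Off the zero section, the maps $(e^{i\pi s/2}\eta,\,t^2-s|\eta|^2)$ have no zeros. Neither do the maps
$$
\big(((1-s)i+2s\,\mathrm{Re}\,t)\,\eta,\ t^2-|\eta|^2\big),\qquad 0\le s\le1,
$$
because their second component vanishes only when $t$ is real and both $t$ and $\eta$ are nonzero. Write $v=(\eta,t)$ and $e=(0,1)$. The two homotopies join $D$ to
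$$
(2(\mathrm{Re}\,t)\eta,\ t^2-|\eta|^2)=2\langle v,e\rangle v-|v|^2e=-|v|^2R_v(e),
$$
where $\langle\ ,\ \rangle$ is the real inner product and $R_v$ is the reflection in $v^\perp$. The orthogonal complement of $R_v(e)$ is $R_v(e^\perp)\cong E\oplus\mathbf R$, which is trivial. ♠

## 5. Proof of theorem 1.1.

*Necessity of the conditions.* Let $Y$ be a differentiable complete intersection with $\nu(Y)=k$. Clearly $d\le k\le\mu(Y)$. By Cartan's theorem B, generators of $N_Y^*$ lift to a map $g\colon\mathbf C^n\to\mathbf C^k$ generating $\mathcal J_Y$ near $Y$. Adding a function equal to $0$ on $Y$ and to $1$ on the rest of $g^{-1}(0)$ gives $\mu(Y)\le k+1$. If $m\le2k-2$, theorem 2.1 gives $\mu(Y)=k$.

The manifold of $d$-frames in $\mathbf C^{d+i}$ is $2i$-connected. Hence $k\le d+[m/2]$.

Since $N_Y$ is trivial over $\mathbf R$, it is given by a family of complex structures $J\colon Y\to GL(2d,\mathbf R)/GL(d,\mathbf C)$. After a homotopy, $J$ takes values in $O(2d)/U(d)$. The complex linear injection $v\mapsto v-iJv$ then maps each fibre into the cone $\sum z_a^2=0$ in $\mathbf C^{2d}$. This cone meets the last coordinate axis only at $0$. So the last coordinate can be dropped, and $k\le2d-1$.

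It remains to show that $\mu(Y)=k$ when $d\le2$. For $d=1$ this holds because $Y$ is a principal divisor.

For $d=2$ we use Serre's construction [Ser]. By theorem B,
$$
\mathrm{Ext}^1(\mathcal J_Y,\mathcal O)=H^0(\mathbf C^n,\mathcal Ext^1(\mathcal J_Y,\mathcal O))=H^0(Y,\det N_Y).
$$
Any $r$ generators of $\det N_Y$ give an extension $0\to\mathcal O^r\to\mathcal E\to\mathcal J_Y\to0$ with $\mathcal Ext^1(\mathcal E,\mathcal O)=0$. The stalks of $\mathcal E$ have projective dimension at most one, so $\mathcal E$ is locally free. By Grauert's theorem it is free, whence $\mu(Y)\le r+1$. If $k=2$ we can take $r=1$. If $k=3$ we can take $r=2$, since $\det N_Y$ is topologically induced from $O(4)/U(2)=S^2\sqcup S^2$.

*Existence in case* (a). For $k=d$ take a linear subspace. Otherwise let $j=k-d\ge1$, take $B$ from proposition 4.2, and let $Y$ be a generic section of dimension $2j$. By theorem 2.2, $Y$ is connected and $\beta$ deforms into $Y$, so $c_j(Y)\ne0$. Thus $N_Y$ has no complement of rank less than $j$ in a trivial bundle, and $\nu(Y)=k$. Since $2j\le2k-2$, also $\mu(Y)=k$. Products with Euclidean spaces give all larger $m$.

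*Existence in case* (b). It suffices to take $m=2k-1$ and to find a connected algebraic differentiable complete intersection with $\nu(Y)\le k<\mu(Y)$, because $\mu\le\nu+1$.

*Case 1: $(d,k)\ne(3,3),(4,6)$.* Take $B$ and $\beta$ from proposition 4.2, put $C=B$, and take $F$ from lemma 4.3. By proposition 4.1, the manifold $Z$ in (3) is a connected differentiable complete intersection with $\nu(Z)\le k$.

Fix $b\in B$ and lift
$$
(\hat\beta,b)\colon(S^2)^j\times S^{2d-1}\to(\mathbf C^r\setminus B)\times B
$$
to a map $\gamma$ into $Z$. Frame it by a fixed basis of $N_{B,b}$. Then $\lambda(\Phi\circ\gamma)=0$, so (1) and proposition 4.1(b) give $\lambda(\gamma)=\pm2^{j+1}$.

By theorem 2.2, $\gamma$ deforms into a generic section $Y$ of dimension $2k-1$. Carrying the frame along the homotopy preserves $\lambda$. Proposition 3.1(i) gives $\mu(Y)>k$.

For the remaining two cases, let $\mathcal M$ be the space of complex $3\times3$ matrices or of complex symmetric $6\times6$ matrices. The determinant is an irreducible polynomial on $\mathcal M$. The matrices for which $0$ is a multiple root of the characteristic polynomial form a subvariety $\Sigma$ of codimension two. On $T_0=\{\det=0\}\setminus\Sigma$ the derivative of $\det$ in the direction $I$ is nonzero.

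If $P$ runs over a compact family of rank one projections in $\mathcal M$, then $I-P\in T_0$, and $I-sP$ contracts this family in $\mathcal M\setminus\Sigma$. Lemma 2.6 therefore gives a connected smooth algebraic hypersurface $T$ in a Euclidean space, with a regular map $T\to T_0$ through which the family lifts.

*Case 2: $(d,k)=(4,6)$.* Use $3\times3$ matrices and the orthogonal projections onto complex lines. Taking kernels gives a regular map $T\to\mathbf{CP}^2$ with a continuous section $\beta$.

On $\mathbf{CP}^2$ put $Q=\mathbf C^3/\mathcal O(-1)$, and let $K$ be the kernel of the natural surjection $\mathbf C^6\to Q\oplus\mathcal O(1)$. Let $B\subset T\times\mathbf C^6$ be the total space of the pull-back of $K$. It has codimension four in the ambient Euclidean space, and $N_B$ is induced from $Q\oplus\mathcal O(1)\oplus\mathbf C$.

This bundle is trivial over $\mathbf R$, because $\mathcal O(1)\cong\mathcal O(-1)$ as real bundles. It embeds in $\mathbf C^6$, because $\mathbf{CP}^2$ has real dimension four. Its inverse Chern class is $(1-y)/(1+y)$, where $y$ is the hyperplane class, so $\beta^*c_2(B)=2y^2$.

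Form $Z$ with $C=B$ and $F=\mathrm{id}$. Then $\nu(Z)\le6$, and $Z$ is a differentiable complete intersection by the remark after lemma 2.4. As in case 1, we obtain a framed map of $\mathbf{CP}^2\times S^7$ into a generic section $Y$ of dimension $11$, now with $\lambda=\pm2$. Proposition 3.1(ii) gives $\mu(Y)>6$.

*Case 3: $(d,k)=(3,3)$.* Use symmetric matrices and the projections $uu^t$, $u\in S^5\subset\mathbf R^6$. For $S\in T_0$, the spectral projection $P=\mathrm{adj}\,S/\mathrm{tr}(\mathrm{adj}\,S)$ onto $\ker S$ is symmetric, so $I-2P\in O(6,\mathbf C)$.

Put $B=T\times\{0\}\subset T\times\mathbf C^2$. This is a holomorphic complete intersection of codimension three in the ambient Euclidean space. Framing it by its equations gives $\lambda(\mathrm{id}_B)=0$, as in (2). We have a regular map $R\colon B\to O(6,\mathbf C)$ with $\det R=-1$, and a map $\beta\colon\mathbf{RP}^5\to B$ with
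$$
R(\beta(\pm u))=I-2uu^t .
$$

For a matrix in $O(6,\mathbf C)$ with first column $(r_1,\ldots,r_6)$, define $x,y\in\mathbf C^3$ by
$$
x_a=r_{2a-1}+ir_{2a},\qquad y_a=r_{2a-1}-ir_{2a}.
$$
Then $x\cdot y=1$. Regard $x,y$ as functions on $B$ and put $\theta=x^*\iota\in H^5(B)$. The map $x\circ\beta\colon\mathbf{RP}^5\to S^5$ is $\pm u\mapsto e_1-2u_1u$. It has degree $\pm1$, since $-e_1$ is a regular value with one preimage. Hence $\beta^*\theta=\pm1$.

Form $Z$ with $C=\{0\}\subset\mathbf C^3$ and an affine map $F$ which meets $B$ transversely at $F(0)$. Give $Z$ the induced frame, and write $x,y$ also for $x\circ\Phi,y\circ\Phi$. By proposition 4.1(b), $\lambda(\mathrm{id}_Z)=-z^*\iota$.

Let $Z'\subset Z$ be the open set where $z\cdot y\ne0$. On $Z'$ the segment from $z$ to $(z\cdot y)x$ avoids the origin, as its product with $y$ is constantly $z\cdot y$. Multiplication by a nonvanishing function does not change the pull-back of $\iota$, because $H^5(S^1\times S^5)=H^5(S^5)$. Therefore
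$$
\lambda(\mathrm{id}_Z)=-\Phi^*\theta\quad\text{on } Z'. \tag{5}
$$

Lift $(x\circ\beta,\beta)$ to a map $\gamma_0\colon\mathbf{RP}^5\to Z$. Its image lies in $Z'$. The algebraic set $Z\setminus Z'$ has codimension at least four in the ambient space. Its complement is therefore $6$-connected, and $\gamma_0$ is null-homotopic there.

Apply lemma 2.6 in this complement, and then theorem 2.2. We obtain a polynomial map $G$ on $\mathbf C^8$, transverse to $Z$ and avoiding $Z\setminus Z'$, such that $Y=G^{-1}(Z)$ is connected. We also obtain $\gamma\colon\mathbf{RP}^5\to Y$ with $G\circ\gamma$ homotopic to $\gamma_0$ in $Z'$.

The bundle $N_Y$ is trivial, with the induced frame. Put $\psi=\Phi\circ G\colon Y\to B$. By (5),
$$
\lambda(\mathrm{id}_Y)=-\psi^*\theta .
$$
Thus $\lambda(\gamma)=\pm1$, and proposition 3.1(iii) gives $\mu(Y)>3$.

It remains to find smooth equations for $Y$. Deform $R\circ\psi$ into $O(6)$ and multiply it on the left by a fixed reflection. This gives $A\colon Y\to SO(6)$ with
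$$
(Ae_1)^*\iota=-\psi^*\theta=\lambda(\mathrm{id}_Y).
$$
Identify $N_Y$ with $Y\times\mathbf C^3$ by the frame, and define a real trivialization by $\tau(p,v)=A(p)v$. On $Y\times S^5$, the classes $\tau^*\iota$ and $\omega_Y$ both restrict to $\iota$ on a fibre and to $\lambda(\mathrm{id}_Y)$ on $Y\times\{e_1\}$. By the Künneth formula they are equal, so $\tau^*\iota$ extends to $\mathbf C^8\setminus Y$.

Since $Y$ is Stein of dimension five, the cohomology of $(\mathbf C^8,Y)$ vanishes above degree six with any coefficients. By lemma 2.3, $Y$ is a differentiable complete intersection. ♠

## References.

[AT] M. F. Atiyah and J. A. Todd: On complex Stiefel manifolds. Proc. Cambridge Philos. Soc. **56** (1960), 342–353.

[BK] J. Bochnak and W. Kucharz: Complete intersections in differential topology and analytic geometry. Boll. Un. Mat. Ital. B (7) **10** (1996), 1019–1041.

[BS] A. Borel and J.-P. Serre: Groupes de Lie et puissances réduites de Steenrod. Amer. J. Math. **75** (1953), 409–448.

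[Fo] O. Forster: Complete intersections in affine algebraic varieties and Stein spaces. Lecture Notes in Math. **1092**, 1–28. Springer, Berlin, 1984.

[FRa] O. Forster and K. J. Ramspott: Analytische Modulgarben und Endromisbündel. Invent. Math. **2** (1966), 145–170.

[For1] F. Forstnerič: On complete intersections. Ann. Inst. Fourier **51** (2001), 497–512; arXiv:math/0101033.

[For2] F. Forstnerič: Stein manifolds and holomorphic mappings. Second edition. Springer, Cham, 2017.

[GM] M. Goresky and R. MacPherson: Stratified Morse theory. Springer, Berlin, 1988.

[Gro] M. Gromov: Oka's principle for holomorphic sections of elliptic bundles. J. Amer. Math. Soc. **2** (1989), 851–897.

[HL] H. A. Hamm and Lê Dũng Tráng: Lefschetz theorems on quasi-projective varieties. Bull. Soc. Math. France **113** (1985), 123–142.

[Jam] I. M. James: The topology of Stiefel manifolds. Cambridge University Press, 1976.

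[Man] S. Mandal: An example in complete intersections and an erratum. arXiv:1702.00087.

[Ser] J.-P. Serre: Sur les modules projectifs. Séminaire Dubreil–Pisot **14** (1960/61), exposé 2.

[Win] J. Winkelmann: On automorphisms of complements of analytic subsets in $\mathbf C^n$. Math. Z. **204** (1990), 117–127.
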